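# A Sharp Collision Threshold for Self-Population Inversion in a Lossy Single-Cavity BEC: From Transient Self-Trapping to Exponential Lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study macroscopic quantum self-trapping (MQST) between two internal levels of a Bose-Einstein condensate in a coherently pumped, lossy cavity, without freezing or eliminating the field. We obtain a necessary and sufficient stability criterion for every population-inverted stationary state. At atom-cavity resonance, some pump sustains a stable inversion if and only if the collision energy $|U|$ exceeds an exact threshold $U_c(g,\kappa)$. This threshold tends to $3\sqrt3\,\kappa$ at weak coupling $g$ and to $2g$ at weak loss $\kappa$. The stabilized state is always an MQST center, and the pump must be detuned from the atoms. We also determine which inversions are attainable at any atom-cavity detuning. Finally, we prove that the threshold is sharp for the full $N$-atom master equation. Below it, every inverted stationary point is lost within a time $O(\ln N)$. Above it, an inversion survives for a time at least $e^{cN}$.

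## I. Introduction

A Bose-Einstein condensate (BEC) in an optical cavity combines collective light-matter coupling with the nonlinearity of atomic collisions. In a bosonic Josephson junction this nonlinearity produces MQST, a population imbalance that coherent coupling does not remove [1,2]. The corresponding bifurcation has been observed between classically driven hyperfine levels [3].

When a cavity mode supplies the coupling, the system is a Tavis-Cummings model with a collisional term [4]. Rodríguez-Lara and Lee found its lossless fixed points and Josephson regimes [5]. Lei recently gave a self-trapping threshold for a lossless, undepleted field and proposed the upper trapped branch as a stable **self-population inversion** [6]. That work suggests, without a stability analysis, that continuous pumping may preserve the inversion against photon loss.

However, loss acts differently on the two trapped branches. The closest study of the pumped model, by Huang *et al.* [7], takes the pump resonant with the atoms. For a fast cavity it finds that the upper branch is unstable and collapses onto the lower one. Stationary inversion is known for collisionless emitters, notably in off-resonant cavities [8–11], and the collisionless mean-field states are surveyed in Ref. [12]. These works leave open whether collisions can hold a self-trapped inversion in a lossy cavity.

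This paper shows that they can, and finds exactly how strong they must be. We solve the stability problem for arbitrary coupling, loss and detunings, and then optimize over the pump. We then go beyond mean-field theory, whose standard justification applies at fixed times as $N\to\infty$ [13]. Metastable time scales have recently been studied in a class of solvable open systems [14]. Our lifetime bounds require no solvable steady state.

## II. Physical Model and Pumped Hamiltonian

We add a pump of frequency $\omega_p$ and photon loss to the Hamiltonian of Ref. [6]. In the frame of the pump, with $\hbar=1$,

$$
\hat H=\Delta_c\hat a^\dagger\hat a+\Delta_a\hat J_z+\frac UN\hat J_z^2+\frac g{\sqrt N}(\hat a\hat J_++\hat a^\dagger\hat J_-)+\sqrt N(\eta\hat a^\dagger+\bar\eta\hat a),
\tag{1}
$$

$$
\dot\rho=-i[\hat H,\rho]+\kappa\,(2\hat a\rho\hat a^\dagger-\hat a^\dagger\hat a\rho-\rho\hat a^\dagger\hat a).
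\tag{2}
$$

Here $\hat{\mathbf J}$ is a spin $N/2$, $g,\kappa>0$, and $U=2NE_c$, where $E_c$ is the charging energy. The detunings are $\Delta_a=\omega-\omega_p$ and $\Delta_c=\omega_0-\omega_p$. The atom-cavity detuning $D=\omega-\omega_0$ does not depend on the pump.

Set $\alpha=\langle\hat a\rangle/\sqrt N$, $\mathbf s=2\langle\hat{\mathbf J}\rangle/N$, $s=s_x-is_y$ and $\delta=s_z$. The mean-field equations on $\mathbb C\times S^2$ are

$$
\begin{aligned}
\dot\alpha&=-(\kappa+i\Delta_c)\alpha-\tfrac i2gs-i\eta,\\
\dot s&=-i(\Delta_a+U\delta)s+2ig\alpha\delta,\qquad
\dot\delta=2g\,\mathrm{Im}(\alpha\bar s).
\end{aligned}
\tag{3}
$$

Freezing the field at the Rabi frequency $\Omega=2g|\alpha|$ gives the Josephson Hamiltonian

$$
\tilde H=\frac\Lambda2\delta^2+\sqrt{1-\delta^2}\cos\phi+\epsilon\delta,\qquad \Lambda=\frac U\Omega,\quad\epsilon=\frac{\Delta_a}\Omega .
\tag{4}
$$

This is the form used in Ref. [6], although direct substitution gives a $\Lambda$ four times the one quoted there. We use Eq. (4) only to interpret our results.

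The pump is indispensable. To see this, put $\eta=0$ in Eq. (2) and define

$$
\hat\delta=\frac{2\hat J_z}N,\quad n=\frac{\langle\hat a^\dagger\hat a\rangle}N,\quad \Sigma=\frac{\langle\hat J_+\hat J_-\rangle}{N^2},\quad I=\frac{\mathrm{Im}\langle\hat a^\dagger\hat J_-\rangle}{N^{3/2}}.
$$

Let $n_0$ be the initial number of excitations per atom. That number decreases at the rate $2\kappa n$, so $\int_0^\infty n\,dt\le n_0/2\kappa$ and $|I|\le\sqrt{n_0}$. Equation (2) gives

$$
\frac d{dt}\langle\hat a^\dagger\hat J_-\rangle=-\Big\langle\Big[\kappa+iD+iU\tfrac{2\hat J_z+1}N\Big]\hat a^\dagger\hat J_-\Big\rangle+\frac{ig}{\sqrt N}\langle\hat J_+\hat J_-+2\hat a^\dagger\hat a\hat J_z\rangle .
$$

By the Cauchy-Schwarz inequality, $g\Sigma\le\dot I+gn+R\sqrt{n\Sigma}$ with $R=\kappa+|D|+|U|$. We use $R\sqrt{n\Sigma}\le g\Sigma/2+R^2n/2g$ and $\langle1-\hat\delta^2\rangle\le4\Sigma$, and integrate:

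$$
\int_0^\infty\langle1-\hat\delta^2\rangle\,dt\le\frac{16\sqrt{n_0}}g+\frac{4n_0}\kappa\Big(1+\frac{R^2}{2g^2}\Big).
\tag{5}
$$

Without a pump, any partial inversion therefore lasts for a time bounded independently of $N$.

## III. Stability and the Critical Nonlinear Threshold

We call a stationary state of Eq. (3) **stable** if every eigenvalue of its linearization has negative real part. Such a state attracts nearby trajectories and persists under small changes of the parameters. We call it **unstable** if some eigenvalue has positive real part.

### A. Exact Stability Criterion

At a stationary state with $0<\delta\le1$, Eq. (3) requires

$$
2g\alpha=\mu s,\qquad \mu=U+\frac{\Delta_a}\delta,\qquad 2g\eta=-s\,[(\Delta_c-i\kappa)\mu+g^2].
\tag{6}
$$

Conversely, the last equation supplies a pump that makes any given $\delta$ stationary. We may therefore use $\delta$ in place of $|\eta|$, and choose the pump phase so that $s=\sigma\equiv\sqrt{1-\delta^2}$.

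Write the spin deviation as $x_1(\delta,0,-\sigma)+x_2(0,1,0)$ and the field deviation as $(x_3-ix_4)/2$. With $\nu=\mu-U\sigma^2$, the linearized equations are $\dot x=Mx$, where

$$
M=\begin{pmatrix}0&-\mu&0&g\\ \nu&0&-g\delta&0\\ 0&-g&-\kappa&-\Delta_c\\ g\delta&0&\Delta_c&-\kappa\end{pmatrix}.
\tag{7}
$$

Put $Q=(\lambda+\kappa)^2+\Delta_c^2$. The Schur complement of the field block gives

$$
\det(\lambda-M)=Q\Big[\Big(\lambda-\frac{g^2\delta(\lambda+\kappa)}Q\Big)^2+\Big(\mu+\frac{g^2\Delta_c}Q\Big)\Big(\nu+\frac{g^2\delta^2\Delta_c}Q\Big)\Big].
$$

After expansion, this polynomial factorizes up to a constant:

$$
\det(\lambda-M)=(\lambda^2+p)(\lambda^2+2\kappa\lambda+q)-g^2\delta\,h,
\tag{8}
$$

$$
\begin{gathered}
p=\mu\nu-g^2\delta,\qquad q=\kappa^2+\Delta_c^2-g^2\delta,\\
h=-\kappa^2-(\Delta_c+U\delta+\Delta_a)(\Delta_c+U\delta+\Delta_a/\delta^2).
\end{gathered}
\tag{9}
$$

The Routh-Hurwitz conditions for $\lambda^4+a_1\lambda^3+a_2\lambda^2+a_3\lambda+a_4$ are $a_1,a_3,a_4>0$ and $a_1a_2a_3-a_3^2-a_1^2a_4>0$. Here $a_1=2\kappa$, $a_2=p+q$, $a_3=2\kappa p$ and $a_4=pq-g^2\delta h$, so the last combination equals $4\kappa^2g^2\delta h$. Hence **an inverted stationary state is stable if and only if**

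$$
p>0\qquad\text{and}\qquad 0<g^2\delta\,h<pq .
\tag{10}
$$

In particular, stability implies $p,q,h>0$. A state that is not unstable has $p,q,h\ge0$, as one sees by shifting all roots slightly to the left and letting the shift vanish.

For $\Delta_a=0$ we have $h=-\kappa^2-(\Delta_c+U\delta)^2<0$. **A pump at the atomic frequency therefore never stabilizes an inversion.** This extends the instability found in Ref. [7] to all $g$, $\kappa$, $U$ and $\Delta_c$. It also rules out stabilizing the upper center of the symmetric junction, $\epsilon=0$, used in Ref. [6].

### B. Threshold at Atom-Cavity Resonance

Now take $D=0$, so that $\Delta_a=\Delta_c=\Delta$, and leave the pump frequency free. For $U=0$, Eq. (9) gives $h<0$, so any stable inversion is caused by collisions. For $U\ne0$, write $\Delta=-U\delta y$ and $u=\delta^2$. Then $\mu=U(1-y)$, $\nu=U(u-y)$, and

$$
h=U^2A-\kappa^2,\qquad p=U^2B-g^2\delta,\qquad q=U^2\Gamma-g^2\delta-h,
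\tag{11}
$$

where

$$
B=(1-y)(u-y),\qquad A=(1-2y)(y^2-B),\qquad\Gamma=A+uy^2 .
$$

A state that is not unstable must have $A,B>0$. Since $y^2-B=(1+u)y-u$, the condition $A>0$ places $y$ between $u/(1+u)$ and $1/2$. Thus $0<y<1/2$, and $B=by^2$ for some $0<b<1$. In these variables,

$$
\begin{gathered}
\delta^2=y+\frac{by^2}{1-y},\qquad A=(1-b)\,y^2(1-2y),\\
B=by^2,\qquad\Gamma=(1-b)\,y^2(1-y)+\frac{by^3}{1-y}.
\end{gathered}
\tag{12}
$$

Every point of this open rectangle has $0<\delta<1$ and is realized by a pump. Define

$$
U_c(g,\kappa)^2=\inf_{0<y<1/2,\;0<b<1}\ \max\Big\{\frac{\kappa^2}A,\ \frac{g^2\delta}B,\ \frac{g^2\delta}\Gamma\Big\}.
\tag{13}
$$

**At $D=0$, a pump that sustains a stable inversion exists if and only if $|U|>U_c(g,\kappa)$. For $|U|<U_c$, every inverted stationary state is unstable.**

To prove necessity, note that $p,q,h>0$ makes $U^2$ larger than all three entries in Eq. (13). Likewise, $p,q,h\ge0$ gives $|U|\ge U_c$.

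To prove sufficiency, let $|U|>U_c$ and choose $(y,b)$ at which $U^2$ exceeds all three entries. Increase $y$ at fixed $b$. On $(0,1/2)$, the function $\delta^2/y^2=1/y+b/(1-y)$ decreases, while $B/y$ and $\Gamma/y$ increase. The inequalities $U^2B>g^2\delta$ and $U^2\Gamma>g^2\delta$ are therefore preserved. Since $A\to0$ as $y\to1/2$, the function $h$ reaches a first zero at some $y_1<1/2$, and $p,q>0$ there. Just below $y_1$, $h$ is positive and arbitrarily small, so Eq. (10) holds.

The threshold has simple limits. The supremum of $A$ is $1/27$, approached as $(y,b)\to(1/3,0)$. Also $B/\delta<1/4$, and both $B/\delta$ and $\Gamma/\delta$ tend to $1/4$ as $(y,b)\to(1/2,1)$. Hence

$$
\boxed{\,U_c\to3\sqrt3\,\kappa\quad(g\to0),\qquad U_c\to2g\quad(\kappa\to0).\,}
\tag{14}
$$

At $y=1/3$ we have $A=(1-b)/27$, $B=b/9$, $\Gamma>1/18$ and $\delta^2<1/2$. Choosing $b=13g^2/(27\kappa^2+13g^2)$ gives the upper bound in

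$$
\max(27\kappa^2,\,4g^2)\le U_c^2\le27\kappa^2+13g^2 .
\tag{15}
$$

These stable states are self-trapped in the usual sense. For $U>0$ we have $\mu,\nu>0$ and $\Omega=\mu\sigma$. The point $(\delta,0)$ is then a critical point of Eq. (4), with $\partial_\phi^2\tilde H=-\sigma<0$ and $\partial_\delta^2\tilde H=-\nu/(\Omega\sigma^2)<0$. It is a local maximum. Because $\partial_\delta\tilde H(0,0)=\epsilon<0$, a saddle separates it from a second maximum at negative imbalance. The state is thus the upper MQST center of a biased junction. For $U<0$, reverse the sign of $\tilde H$ and shift $\phi$ by $\pi$.

## IV. Self-Population Inversion via Pump Tuning

In a Raman scheme $g$ is adjustable [6]. We call an imbalance $0<\delta<1$ **attainable** if it is stable for some pump and some $g>0$. By Eq. (10), this holds exactly when some pump frequency gives $\mu\nu>0$ and $h>0$. Neither condition involves $g$, and once both hold, every sufficiently small $g$ works.

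### A. Arbitrary Atom-Cavity Detuning

With $\Delta_c=\Delta_a-D$, we have

$$
\begin{aligned}
h&=-\kappa^2-(2\Delta_a+U\delta-D)\big[(1+\delta^{-2})\Delta_a+U\delta-D\big],\\
\delta^2\mu\nu&=(\Delta_a+U\delta)(\Delta_a+U\delta^3).
\end{aligned}
\tag{16}
$$

The set $\{\Delta_a:h>0\}$ is an open interval, possibly empty. **The imbalance $\delta$ is attainable if and only if this interval is not contained in the closed interval with endpoints $-U\delta$ and $-U\delta^3$.**

The maximum of $h$ lies at $\Delta_a=-(U\delta-D)\,y_*$, where $y_*=(1+3u)/[4(1+u)]$. Positivity of that maximum gives the bound

$$
(1-\delta^2)\,|U\delta-D|>2\kappa\,\delta\sqrt{2(1+\delta^2)}.
\tag{17}
$$

Every stable inversion obeys Eq. (17), whatever the pump and coupling. For $U=0$ the excluded interval is a single point, so Eq. (17) is also sufficient.

### B. Attainable Inversion at Resonance

At $D=0$ we must maximize $A$ over $y<u$. The unconstrained maximizer $y_*$ is allowed when $4u^2+u>1$. Otherwise the supremum is $u^2(1-2u)$, approached as $y\to u$. Thus $\delta$ is attainable if and only if

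$$
\frac{|U|}\kappa>
\begin{cases}
\dfrac1{\delta^2\sqrt{1-2\delta^2}},&\delta^2\le\dfrac{\sqrt{17}-1}8,\\[3mm]
\dfrac{2\sqrt{2(1+\delta^2)}}{1-\delta^2},&\delta^2\ge\dfrac{\sqrt{17}-1}8.
\end{cases}
\tag{18}
$$

The right side has its minimum $3\sqrt3$ at $\delta=1/\sqrt3$. Stable inversion therefore first appears at a finite imbalance, with about 79% of the atoms in the upper level. For $|U|\gg\kappa$, the attainable range extends to $\delta\simeq1-2\kappa/|U|$.

As an example, take

$$
U=\tfrac{15}2\kappa,\qquad g=\kappa,\qquad\Delta=-\tfrac32\kappa,\qquad|\eta|=\tfrac{\sqrt{269}}5\kappa .
$$

Then $\delta=3/5$ is stationary, with $p=0.4\kappa^2$, $q=2.65\kappa^2$ and $h=0.75\kappa^2$. Equation (10) reads $0<0.45<1.06$, so the state is stable. It has $\Lambda=15/8$ and $\epsilon=-3/8$. Apart from the necessary bias, this is close to the working point $\delta_0=0.6$, $\Lambda=2$ of Ref. [6].

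## V. Quantum Lifetime and Experimental Feasibility

### A. Lifetime at Finite Atom Number

We return to Eq. (2), holding all its coefficients fixed as $N$ grows. For $x=(\alpha,\mathbf s)$, let $\Pi_x$ project onto the product of the field coherent state $|\sqrt N\alpha\rangle$ and the spin coherent state along $\mathbf s$. Define

$$
T(F)=\frac{N(N+1)}{4\pi^2}\int F(x)\,\Pi_x\,d^2\alpha\,d^2\mathbf s,\qquad\mathbb E_tF=\mathrm{Tr}\,\rho(t)T(F).
$$

Since $T(1)=1$, $\mathbb E_t$ is the average over a true probability distribution, the Husimi distribution. We measure the spread about a stationary point $x_*$ by

$$
m(t)=\mathbb E_t\min(W,1),\qquad W=4|\alpha-\alpha_*|^2+|\mathbf s-\mathbf s_*|^2 .
$$

This quantity controls the measured imbalance. Indeed, $T(s_z)=2\hat J_z/(N+2)$, and $T(F)^2\le T(F^2)$ for real $F$. Hence $\langle(\hat\delta-\delta_*)^2\rangle\le8m+8/N^2$.

In the next two statements, $N$ is sufficiently large and $c,C,\gamma>0$ are independent of $N$ and $t$.

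**Stable states.** Let $x_*$ be stable, and let $\rho(0)=\Pi_{x_0}$ with $x_0$ in a fixed compact subset of its basin of attraction. Then, for all $t\ge0$,

$$
m(t)\le C\Big[W(x_0)\,e^{-\gamma t}+\frac1N+t\,e^{-cN}\Big].
\tag{19}
$$

**Unstable states.** Let $x_*$ be unstable, with $\lambda_+>0$ the largest real part of its eigenvalues, and let $\rho(0)=\Pi_{x_*}$. Then

$$
\max_{0\le t\le(\ln N)/(2\lambda_+)}m(t)\ge c .
\tag{20}
$$

The proofs are in Appendices A–C. In the stable case the imbalance relaxes to $\delta_*$ and keeps fluctuations of order at most $N^{-1/2}$ for an exponentially long time. In the unstable case the state departs macroscopically from $x_*$ within a logarithmic time. Table I combines these bounds with Secs. II and III.

**Table I.** Lifetime of an inversion $0<\delta<1$ at atom-cavity resonance.

| Situation | Mean-field state | Lifetime under Eq. (2) |
|---|---|---|
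| No pump | Not stationary | $O(1)$ |
| Pump at the atomic frequency | Unstable for every $U$ | $O(\ln N)$ |
| Any pump, $\lvert U\rvert<U_c$ | Unstable | $O(\ln N)$ |
| Suitable pump, $\lvert U\rvert>U_c$ | Stable MQST center | At least $e^{cN}$ |

### B. Parameter Requirements and Range of Validity

At resonance, Eq. (15) requires $N|E_c|>(3\sqrt3/2)\kappa$. The values $NE_c\approx2\pi\times4$ kHz and $\kappa\approx2\pi\times1.25$ MHz considered in Ref. [6] miss this by a factor of about 800. Reducing $g$ with a Raman transition cannot close the gap, because the bound holds for every $g$. That collision energy requires a field decay rate below about $2\pi\times1.5$ kHz.

Our results concern the single-mode model (1)–(2). Atom loss and single-atom decoherence are not included and will limit the lifetime in an experiment. The threshold concerns stationary states, so it does not exclude oscillating attractors with a positive mean imbalance. Equation (19) is a lower bound on the lifetime, and we have not determined the optimal exponent.

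## VI. Conclusion

We have settled when continuous coherent pumping can stabilize a stationary self-population inversion in a lossy single-cavity BEC. It cannot do so with a pump at the atomic frequency. With a detuned pump and a resonant cavity, it can do so exactly when $|U|>U_c(g,\kappa)$. In the full quantum dynamics, the same threshold separates logarithmic from exponential lifetimes.

## Appendix A: Exact Evolution of the Husimi Distribution

We use the standard differential action of operators on coherent states [15]. Altland and Haake used it to derive a Fokker-Planck equation with indefinite diffusion for the Dicke model [16]. Our estimates need only the positivity of $\mathbb E_t$, so the sign of the diffusion causes no difficulty.

Give $\mathbb C\times S^2$ the metric $4|d\alpha|^2+|d\mathbf s|^2$, for which $x_1,\dots,x_4$ are orthonormal at $x_*$. Write $\alpha=\alpha_1+i\alpha_2$. Let $Y$ be one of $\alpha_1,\alpha_2,s_x,s_y,s_z$, and let $\hat Y$ be the corresponding quadrature of $\hat a/\sqrt N$ or component of $2\hat{\mathbf J}/N$. The coherent projectors obey

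$$
\hat a\Pi=\sqrt N\alpha\Pi,\qquad\hat a^\dagger\Pi=\sqrt N(\bar\alpha+N^{-1}\partial_\alpha)\Pi,\qquad 2\hat{\mathbf J}\Pi=(N\mathbf s+\nabla_{\mathbf s}+i\mathbf s\times\nabla_{\mathbf s})\Pi .
$$

The spin identity follows for one atom from $\Pi=(1+\mathbf s\cdot\boldsymbol\sigma)/2$, and for $N$ atoms from the product rule. Integration by parts gives

$$
\tfrac12\{\hat Y,T(F)\}=T\big(YF-N^{-1}\mathrm{div}(F\nabla Y)\big),\qquad iN[\hat Y,T(F)]=T(K_YF).
$$

Here $K_{\mathbf s}=2\mathbf s\times\nabla_{\mathbf s}$, $K_{\alpha_1}=-\frac12\partial_{\alpha_2}$ and $K_{\alpha_2}=\frac12\partial_{\alpha_1}$. All of these generate isometries.

Up to a constant, $\hat H/N$ is a combination of terms $\hat Y$ and $\frac12\{\hat Y,\hat Y'\}$ with coefficients independent of $N$. In the Heisenberg equation, a linear term acts on $F$ as $K_Y$, and a quadratic term acts as

$$
YK_{Y'}F+Y'K_YF-N^{-1}\mathrm{div}\big[(K_{Y'}F)\nabla Y+(K_YF)\nabla Y'\big].
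$$

Photon loss acts as $\kappa(-\alpha\partial_\alpha-\bar\alpha\partial_{\bar\alpha}+2N^{-1}\partial_\alpha\partial_{\bar\alpha})$. Thus, for smooth $F$ constant outside a compact set,

$$
\frac d{dt}\mathbb E_tF=\mathbb E_t\,\mathcal DF,\qquad\mathcal D=X+N^{-1}\mathcal R .
\tag{A1}
$$

Here $X$ is the vector field (3). The second-order operator $\mathcal R$ annihilates constants and has smooth coefficients independent of $N$. All operator products above are bounded for compactly supported $F$, so Eq. (A1) is exact.

Let $d(\xi)$ be the quadratic form of the second-order coefficients of $\mathcal R$. Generators of isometries have antisymmetric covariant derivatives. Comparing the drift and second-order terms above therefore gives, at $x_*$,

$$
d(\xi)=-\xi\cdot M\xi+\kappa(\xi_3^2+\xi_4^2)\ge-\xi\cdot M\xi .
\tag{A2}
$$

Finally, the Husimi density of $\Pi_{x_0}$ is proportional to $e^{-N|\alpha-\alpha_0|^2}[(1+\mathbf s\cdot\mathbf s_0)/2]^N$. Its mean-square width is $O(1/N)$, and its mass beyond any fixed distance is exponentially small. After rescaling by $\sqrt N$, it tends to a Gaussian with variance 2 in each orthonormal direction.

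## Appendix B: Exponential Lifetime of a Stable State

We adapt the classical Lyapunov estimate for escape under weak noise [17]. Constants may change from line to line.

Let $\Phi_t$ be the flow of Eq. (3). It exists for all real $t$, since $|\dot\alpha|\le C(1+|\alpha|)$. Set $V(x)=\int_0^\infty W(\Phi_tx)\,dt$ on the basin of $x_*$, and $V=\infty$ elsewhere. On the basin, trajectories and their derivatives with respect to initial data converge exponentially and locally uniformly. Hence $V$ is smooth there and $XV=-W$.

The sublevel sets of $V$ are compact. Indeed, choose a ball $\{W\le w_0\}$ inside the basin. A point with $V\le v$ must enter it within the time $v/w_0$, so it lies in a compact subset of the basin. Near $x_*$, the function $V$ has a positive definite Hessian. On each sublevel set we therefore have $cW\le V\le CW$ and $|\nabla V|^2\le CW$.

**Escape probability.** Fix $L$ larger than $V$ on the compact set of initial points. Choose $\beta>0$ such that $|d(\nabla V)|\le W/(2\beta)$ on $\{V\le5L\}$. Let $0\le\chi\le1$ be smooth, supported in $[L,5L]$, and equal to 1 on $[2L,4L]$. Define $\varphi(0)=0$ and

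$$
\varphi'(v)=\chi(v)\,\mathrm{sech}[\beta N(v-3L)] .
$$

Then $|\varphi''|\le\beta N\varphi'+Ce^{-\beta LN}$, so

$$
\begin{aligned}
\mathcal D\varphi(V)&=\varphi'(V)\big(-W+N^{-1}\mathcal RV\big)+N^{-1}\varphi''(V)\,d(\nabla V)\\
&\le\varphi'(V)\big(-\tfrac12W+C/N\big)+Ce^{-\beta LN}.
\end{aligned}
$$

On the support of $\varphi'(V)$, $W$ is bounded below by a positive constant. The first term is therefore nonpositive for large $N$. Also $\mathbb E_0\varphi(V)\le Ce^{-cN}$, and $\varphi(v)\ge c/N$ for $v\ge4L$. Integrating Eq. (A1) gives

$$
\mathbb E_t\mathbf 1_{V\ge4L}\le C(1+t)\,e^{-cN}.
\tag{B1}
$$

**Relaxation.** Let $\psi$ be smooth and nondecreasing, with $\psi(v)=v$ for $v\le4L$ and $\psi$ constant for $v\ge5L$. For some $\gamma>0$,

$$
\mathcal D\psi(V)\le-\gamma\psi(V)+C/N+C\,\mathbf 1_{V\ge4L}.
$$

We have $\min(W,1)\le C\psi(V)$ and $\mathbb E_0\psi(V)\le C[W(x_0)+1/N]$. Equation (B1) and Grönwall's inequality now give Eq. (19).

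## Appendix C: Logarithmic Lifetime of an Unstable State

Use local coordinates $x$ centered and orthonormal at $x_*$, so that $X=Mx+O(|x|^2)$. Let $G(t)=\|e^{Mt}\|$. By the Jordan form, $G(t)\ge e^{\lambda_+t}$, and $G(t)$ is comparable to $(1+t)^ke^{\lambda_+t}$ for some integer $k\ge0$. Hence

$$
G(\tau)\le Ce^{-\lambda_+(t-\tau)}G(t),\qquad0\le\tau\le t .
\tag{C1}
$$

**Upper bound on the spreading.** We first prove

$$
m(t)\le CG(t)^2/N .
\tag{C2}
$$

Fix $t$, and put $\theta_\tau=G(\tau)/G(t)$ and $\zeta_\tau=\theta_\tau^3+e^{\lambda_+\tau}/G(t)^2$. Let the matrix $S_\tau$ solve

$$
\dot S=MS+SM^{\mathsf T}+\zeta_\tau\mathbb 1,\qquad S_0=\zeta_0\mathbb 1 .
$$

Variation of constants gives $c\zeta_\tau\le S_\tau\le C\theta_\tau^2$. The upper bound uses Eq. (C1). The lower bound comes from the last unit of integration time, or from the initial term if $\tau\le1$. For $Z_\tau=x\cdot S_\tau^{-1}x$ we then have $|x|^2\le C\theta_\tau^2Z_\tau$ and

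$$
(\partial_\tau+X)Z=-\zeta|S^{-1}x|^2+2S^{-1}x\cdot(X-Mx)\le\frac{C|x|^4}\zeta\le C\theta Z^2 .
$$

Take $\psi$ smooth, concave and nondecreasing, with $\psi(v)=v$ near zero and $\psi$ constant beyond a small fixed value. Then $\psi(Z)$ extends as a constant outside the coordinate chart. Since $\|S^{-1}\|\le C/\zeta$,

$$
(\partial_\tau+\mathcal D)\psi(Z)\le C\theta_\tau\psi(Z)+\frac C{N\zeta_\tau}.
$$

Now $\int_0^t\theta_\tau\,d\tau\le C$, $\int_0^t\zeta_\tau^{-1}d\tau\le CG(t)^2$ and $\mathbb E_0\psi(Z_0)\le CG(t)^2/N$. Since $\min(W,1)\le C\psi(Z_t)$, Grönwall's inequality proves Eq. (C2).

**Lower bound on the spreading.** Choose $t$ with $G(t)=\sqrt N$, so that $t\le(\ln N)/(2\lambda_+)$. Let $r=\max_{\tau\le t}m(\tau)$. Choose a unit vector $\xi$ such that $\xi_\tau=e^{M^{\mathsf T}(t-\tau)}\xi$ has $|\xi_0|=\sqrt N$. Equation (C1) gives $|\xi_\tau|\le C\sqrt Ne^{-\lambda_+\tau}$.

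Let $f(\tau)=\mathbb E_\tau[\chi(x)e^{i\xi_\tau\cdot x}]$, where $\chi$ is a cutoff supported in the chart and equal to 1 near $x=0$. In Eq. (A1), the linear drift cancels against the time derivative of $\xi_\tau$. With $d$ evaluated at $x_*$, this leaves

$$
\dot f=-N^{-1}d(\xi_\tau)f+E_\tau,
$$

$$
|E_\tau|\le C\Big[(1+|\xi_\tau|)\Big(m(\tau)+\frac1N\Big)+\frac{|\xi_\tau|^2}N\sqrt{m(\tau)}\Big].
$$

Equations (C1) and (C2), together with $m\le r$, imply $m(\tau)\le Cr^{1/4}e^{-3\lambda_+(t-\tau)/2}$. Since also $|\xi_\tau|\le G(t-\tau)$, we obtain $\int_0^t|E_\tau|\,d\tau\le Cr^{1/4}+o(1)$ as $N\to\infty$.

The integrating factors are bounded because $\int_0^t|\xi_\tau|^2d\tau\le CN$. By Eq. (A2),

$$
\int_0^td(\xi_\tau)\,d\tau\ge\tfrac12\big(|\xi_t|^2-|\xi_0|^2\big)>-\tfrac12N .
$$

The initial Gaussian gives $f(0)=e^{-1}+o(1)$. Therefore

$$
|f(t)|\le e^{-1/2}+Cr^{1/4}+o(1).
$$

On the other hand, $|\xi_t|=1$ gives $\mathrm{Re}\,f(t)\ge1-Cr$. The two inequalities force $r\ge c>0$ for large $N$, which is Eq. (20).
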